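# CONFINEMENT OF HOLONS IN THE ROKHSAR–KIVELSON MODEL OF QUANTUM DIMERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Static holons in the square-lattice quantum dimer model, with resonance coupling $J$ and diagonal coupling $V$, are proved to be confined for every $V\le 0$, including the pure resonance model $V=0$. Two holons a distance $R$ apart cost an energy of at least $c\ln R$, uniformly in the volume. For $V\le -5J/3$ the cost is proved to be at least linear in $R$. Winding sectors cost an energy at least quadratic in the flux. At $V=0$ the Hamiltonian has no elastic term, and the stiffness comes from a bounded operator which inserts a resonance into the history of a reflection plane. Nothing is assumed about the phase of the ground state.*

## 1 Introduction

Confinement has been established rigorously for several three-dimensional $U(1)$ lattice gauge theories. A logarithmic lower bound on the static potential goes back to Glimm and Jaffe$^{1}$. A linear bound was proved for the Villain action by Göpfert and Mack$^{2}$, and a recent preprint treats the Wilson action$^{3}$. These theories have an unbounded electric field and no background charge.

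This paper takes up the same question for the Rokhsar–Kivelson model (RKM) of quantum dimers$^{4}$. The RKM is a $U(1)$ gauge theory with a two-valued electric field and a staggered background charge. Its test charges are holons, that is, sites which no dimer touches.

Some history will place the results. Fradkin and Kivelson$^{5}$ argued from a monopole gas that the model is a confining crystal. Orland$^{6}$ proposed that at $V=0$ it is a gas of free fermionic strings. He inferred a gapless fluid with linearly confined holons, and gave bounds on the ground-state energy and string tension. The energy bound fails a variational test (Section 2), so the string tension cannot be obtained in this way. Numerical work finds a crystal, although its pattern is still debated$^{7}$, and a linear potential between static charges$^{8,9}$.

The closest rigorous work is by Giuliani and Lieb$^{10}$. They showed that the attractive model is reflection positive and proved columnar order when $|V|/J$ is very large; their explicit condition requires $|V|/J>10^{31}$. I know of no published proof of confinement at $V=0$ or at moderate $|V|/J$.

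It will be proved here that the energy of a holon pair diverges with its separation for all $V\le0$, and that the string tension is positive for $V\le-5J/3$. In the interval $-5J/3<V\le0$ the bound is logarithmic, and the expected linear law is not proved.

The framework is reflection positivity and Gaussian domination$^{11}$. For $V<0$ the diagonal term supplies the Gaussian weight which that method needs. At $V=0$ there is no such weight, and the main new step is to find a substitute. The linear bound combines an operator form of the ground-state infrared bound$^{12}$ with the observation that integers of small variance cannot have a half-integer mean. This use of a forbidden value is similar in spirit to an argument of Biskup and Kotecký$^{13}$.

The model is first rewritten in terms of integer heights on a coarse lattice. The transfer operator of one column is studied next, and the columns are then combined to give two stiffness inequalities. These yield the logarithmic bound. Finally, height fluctuations are estimated and a Peierls argument gives the string tension.

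## 2 The Rokhsar–Kivelson Model

Take an $L\times L$ periodic square lattice, with $L\ge4$ even. Plaquettes are centered at integer points $x$, and $e_1,e_2$ are the unit vectors. Let $S$ be a fixed set of sites, the holons. The Hilbert space ${\cal H}_S$ has an orthonormal basis labeled by the dimer configurations which cover each site outside $S$ once and no site of $S$. All winding sectors are included.

Let $n_l(x),n_r(x),n_b(x),n_t(x)\in\{0,1\}$ be the occupations of the left, right, bottom and top edges of $x$. The flip operator $F_x$ replaces two parallel dimers on $x$ by the perpendicular pair, and gives zero if there are no such dimers. The Hamiltonian is

$$H=-J\sum_xF_x+V\sum_xF_x^2,\qquad F_x^2=n_ln_r+n_bn_t. \tag{1}$$

Multiplying each basis vector by $i^{\#\text{vertical dimers}}$ reverses the sign of $J$, so take $J>0$. Throughout, $\lambda=-V\ge0$.

Let $E(S)$ be the lowest energy in ${\cal H}_S$, and $E_0=E(\emptyset)$. Let $v,w$ be sites on opposite sublattices, at distance $R$ on the torus in the maximum norm. Put

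$$c=J/20480\quad\text{if }V=0,\qquad c=|V|/16\quad\text{if }V<0.$$

Three statements will be proved, each for all $L$.

**(A)** *For every $V\le0$,*

$$E(\{v,w\})-E_0\ \ge\ c\ln R. \tag{2}$$

**(B)** *For every $V\le0$, the lowest energy without holons in the sector with winding numbers $W_1,W_2$ is at least $E_0+8c\max(W_1^2,W_2^2)$.*

**(C)** *For $V\le-5J/3$ there is a $\sigma>0$, depending only on $J$ and $V$, such that*

$$E(\{v,w\})-E_0\ \ge\ \sigma\,(R-1). \tag{3}$$

The variational test mentioned above is the following. Reference 6 works at $V=0$ on an open rectangle of $(2N+1)\times(L'+1)$ sites, with $L'$ odd, and obtains $E_0/(NL')\ge-J/(\sqrt3\pi)$. Cover $2N$ rows by $N(L'+1)/2$ disjoint plaquettes, each in the state $F_x=1$, and cover the last row by fixed dimers. This state has mean energy $-JN(L'+1)/2$, so in fact $E_0/(NL')<-J/2$. No result of reference 6 is used below.

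## 3 Reduction to a Coarse Lattice

Call a plaquette a *node* if both its coordinates are even. Join each node $p$ to $p+2e_i$ by an oriented *bond* $e$, whose middle plaquette is $x=p+e_i$. Define

$$D(e)=n_r(x)-n_l(x)\quad(i=1),\qquad D(e)=n_b(x)-n_t(x)\quad(i=2). \tag{4}$$

Each cell of this coarse lattice contains four sites. Let $N_1,\dots,N_4$ be the numbers of dimers touching them, counterclockwise from the lower left. The counterclockwise circulation of $D$ around the cell is

$$-N_1+N_2-N_3+N_4, \tag{5}$$

because the four edges inside the cell cancel in (5) and the other eight reproduce (4). The circulation is therefore zero around a contractible circuit enclosing no holon, and $\pm1$ around one enclosing exactly one holon.

In a rectangle without holons it follows that $D=\nabla h$, where $h$ is an integer function on the nodes, defined up to an additive integer. This is the usual dimer height, restricted to one quarter of the plaquettes. By (4), a flip at a node $p$ raises $h_p$ by one if it creates a vertical pair, and lowers $h_p$ by one otherwise. Flips at other plaquettes leave $D$ unchanged.

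When $S$ is empty, the sum of $D$ along a closed straight line of bonds in direction $i$ is conserved and does not depend on the line. This sum is the winding number $W_i$.

## 4 The One-Column Problem

Expand $Z(S)={\rm Tr}_{{\cal H}_S}e^{-\beta H}$ in powers of $J$. The result is an integral over closed histories of dimer configurations on a time circle of length $\beta$. Each flip has weight $J\,d\tau$, and each history has the further weight $\exp(\lambda\int\sum_xF_x^2\,d\tau)$. Coincidences between flip times have measure zero and will be ignored. With $Z_0=Z(\emptyset)$,

$$Z(S)\le Z_0\quad\text{if $S$ is a union of complete rows of sites}. \tag{6}$$

Indeed, filling those rows with fixed horizontal dimers maps histories injectively to histories without holons, and does not lower their weights.

Cut the lattice along the $L$ vertical lines through plaquette centers. Each line sweeps out a *plane* in time. The horizontal edges which it cuts are its *rungs*. A history $u$ of a plane is a closed history of rung occupations, in which each flip fills or empties both rungs of one plaquette. Let $\nu$ be the finite measure on these histories with weight $J\,d\tau$ per flip, summed over initial occupations.

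Between two neighboring planes, with histories $u$ and $u'$, lies a column of sites. Call a closed history $\omega$ of its vertical edges *compatible* with $(u,u')$ if:

1. at all times the holons in the column are uncovered and its other sites are covered once;
2. each vertical edge changes occupation exactly when one of its two plaquettes flips.

Let $T(u,u')$ be the number of compatible $\omega$. The rungs determine the initial vertical edges up to at most two choices, so $T\le2$. Thus $T$ is a symmetric Hilbert–Schmidt operator on $L^2(\nu)$.

For the rest of this section let $V=0$. Then $Z(S)={\rm Tr}\,T_1\cdots T_L$, where $T_j$ belongs to column $j$. Repeating one column $L$ times produces complete rows of holons, so (6) gives

$$\|T_j\|_L\le Z_0^{1/L},\qquad\text{where }\ \|A\|_L^L={\rm Tr}\,(AA^*)^{L/2}. \tag{7}$$

The aim is now to find a bounded operator on a plane which measures the height beside it. Since a plaquette can resonate only when its dimers are present, inserting a resonance tests for those dimers.

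Set $\delta=1/(8J)$, let $\beta$ be a multiple of $2\delta$, and divide the time circle into intervals of length $2\delta$. A *slot* $B$ consists of one such interval $[t_0-\delta,t_0+\delta]$ and the middle plaquette $x$ of a horizontal bond $e$, which runs from $p$ to $p'$. Slots lie in alternate planes, on alternate plaquettes.

Let $j(\tau)$ count the flips of $x$ since the start of the slot, with $+1$ for filling the rungs and $-1$ for emptying them. For $t_0-\delta<s<t_0<t<t_0+\delta$ define

$$m=\min_{[s,t]}j,\qquad G=\{\tau\in[s,t]:\ j(\tau)=m\}.$$

Let $Y_r=1$ if $n_r(x)=1$ throughout $G$, and $Y_r=0$ otherwise. Define $Y_l$ in the same way. A bar will denote the uniform average over $s$ and $t$.

These variables measure a height difference. Let $\tilde h_p(\tau)$ be the change of $h_p$ between $t_0$ and $\tau$. It is a signed count of flips at $p$, and so is defined even when holons are present. The right edge of $x$ changes only at flips of $x$ and $p'$, and $j+n_r-\tilde h_{p'}$ is constant in time. Also $\min_{[s,t]}(j+n_r)=m+Y_r$. The same statements hold on the left with $p$ in place of $p'$. Subtracting,

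$$Y_r-Y_l=D(e)\big|_{t_0}+\min_{[s,t]}\tilde h_{p'}-\min_{[s,t]}\tilde h_p. \tag{8}$$

The correction to $D$ is a gradient, so it will cancel along a straight line of bonds.

Call $u$ *admissible* for $(s,t)$ if both rungs of $x$ are empty throughout $G$. In that case let $u^{st}$ be the history obtained by filling both rungs during $G$. This erases the flips of $x$ at the endpoints of $G$ inside $(s,t)$. It adds a flip at $s$ if $s\in G$, and one at $t$ if $t\in G$. The plaquettes $x\pm e_2$ do not flip during $G$, so $u^{st}$ is a legitimate history. Define

$$(M_B\varphi)(u)=\frac1{\delta^2}\iint ds\,dt\ {\bf 1}[u\text{ admissible}]\ \varphi(u^{st}). \tag{9}$$

This operator has three properties.

*It measures $Y$.* For distinct slots $B_1,\dots,B_k$ in the plane on the left of a column,

$$(M_{B_1}\cdots M_{B_k}T)(u,u')=\sum_{\omega\ \rm compatible}\ \prod_{i}\bar Y_r(B_i). \tag{10}$$

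To see this, fix one slot and $(s,t)$. If $u$ is not admissible, a rung of $x$ is occupied at some time in $G$, which forces $Y_r=0$. Suppose $u$ is admissible and $\omega$ has $Y_r=1$. Emptying the right edge of $x$ during $G$ gives a history compatible with $(u^{st},u')$, since the new rungs cover the two ends of that edge.

Conversely, in a history compatible with $(u^{st},u')$ that edge is empty during $G$, so $p'$ does not flip then. Filling the edge during $G$ gives a history compatible with $(u,u')$ and having $Y_r=1$. This bijection does not affect the variables $Y_r$ of other slots, and (10) follows by induction. The mirror statement holds for $Y_l$.

*Different slots act on different tensor factors.* Fix the rung occupations at the ends of all the time intervals. Fix also the times and directions of the flips of those plaquettes of the plane which carry no slots. Each rung belongs to exactly one plaquette which carries slots. The remaining constraints therefore concern one slot at a time, and $\nu$ becomes a product over slots. The operator $M_B$ preserves the fixed data and acts only on the factor $B$.

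*It is bounded.* On each such factor, the Schwarz inequality gives

$$\|M_B\varphi\|^2\le\frac1{\delta^2}\int\nu(du)\iint ds\,dt\ {\bf 1}[u\text{ admissible}]\,|\varphi(u^{st})|^2 .$$

Change variables to $\hat u=u^{st}$, with flip count $\hat j$. The history $u$ is recovered from $\hat u$, the times $s,t$, the information whether each of them lies in $G$, and the set $X$ of erased flip times. Sum over these at fixed $\hat u$ and $m$.

If $s\notin G$, the integral over $s$ gives at most $\delta$. If $s\in G$, then $s$ is the last time before $t_0$ at which $\hat j$ jumps from $m$ to $m+1$. It is then determined, and $ds$ becomes part of $\nu(d\hat u)$, leaving a factor $1/J$. The same holds for $t$.

The set $X$ lies in $\{\hat j=m+1\}$, whose length within the slot will be called $\ell_m$. Nonempty sets $X$ therefore have total weight at most $e^{J\ell_m}-1$. The set $X$ is empty only if $G=[s,t]$, which fixes $m=\hat j(t_0)-1$. Since $\sum_m\ell_m=2\delta$, the sum over $m$ and $X$ is at most

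$$1+\sum_m(e^{J\ell_m}-1)\le e^{2J\delta}.$$

Consequently

$$\|M_B\|^2\le\Big(1+\frac1{J\delta}\Big)^2e^{2J\delta}=81\,e^{1/4}<105. \tag{11}$$

## 5 The $L$-Column Problem

The columns are combined by Hölder's inequality for traces$^{14}$,

$$|{\rm Tr}\,A_1U_1\cdots A_LU_L|\le\prod_j\|A_j\|_L\,\|U_j\|. \tag{12}$$

Consider first $V=0$. Assign a number $g_e$, with $|g_e|\le1/2$, to each horizontal bond, and write $g_B=g_e$ for its slots. In each plane carrying slots insert

$$U=\prod_B(1-g_BM_B^*)(1+g_BM_B).$$

Each factor has the form $1+g(M-M^*)-g^2M^*M$. Since $M-M^*$ is anti-Hermitian, the norm of the factor is at most

$$(1+4g^2\|M\|^2)^{1/2}+g^2\|M\|^2\le1+3g^2\|M\|^2.$$

There is no term of first order in $g$. Let $\langle\cdot\rangle$ be the normalized average over histories with holon set $S$. Equations (7) and (10)–(12) give

$$Z(S)\,\Big\langle\prod_B(1+g_B\bar Y_r)(1-g_B\bar Y_l)\Big\rangle\le Z_0\exp\Big(315\sum_Bg_B^2\Big). \tag{13}$$

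Apply Jensen's inequality, the bound $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, and (8). The average is invariant under time translations, and each bond has $4J\beta$ slots. With $\kappa=320$ the result is

$$\frac1\beta\ln\frac{Z_0}{Z(S)}\ \ge\ 4J\sum_{e\,\parallel\,e_i}\Big[g_e\big(\langle D(e)\rangle+\nabla b_i(e)\big)-\kappa g_e^2\Big] \tag{14}$$

for $i=1$, where $b_1(p)=\langle\,\overline{\min_{[s,t]}\tilde h_p}\,\rangle$.

Flips at $p$ occur at the mean rate $J\langle F_p\rangle\le J$, where $\langle F_p\rangle$ is the thermal expectation. The mean of $t-s$ is $\delta$, so $-1/8\le b_1\le0$. Exchanging the axes gives (14) for $i=2$, with $0\le b_2\le1/8$. In both cases

$$|b_i(p)-b_i(p')|\le1/8\quad\text{for all nodes }p,p'. \tag{15}$$

The integrand in (13) is positive. Hence (14) and (15) also hold when $S$ is empty and $Z(S)$ and $\langle\cdot\rangle$ are restricted to one winding sector.

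For $\lambda>0$ the diagonal term gives an operator inequality. For every real function $f$ on the bonds,

$$H-E_0\ \ge\ \sum_e\Big[f(e)D(e)-\frac{f(e)^2}{2\lambda}\Big]\qquad\text{on }{\cal H}_S. \tag{16}$$

This is Gaussian domination of the usual kind$^{11}$, but the holons must be accounted for. Allow fields $f_1(x),f_2(x)$ on all plaquettes. Let $Z(S,f)$ be the partition function in which minus the diagonal energy of $x$ is

$$\Big[\lambda n_ln_r+f_1(n_r-n_l)-\frac{f_1^2}{2\lambda}\Big]+\Big[\lambda n_bn_t+f_2(n_b-n_t)-\frac{f_2^2}{2\lambda}\Big].$$

It suffices to prove $Z(S,f)\le Z_0$ and let $\beta\to\infty$.

The second bracket depends only on the history of the plane through $x$. Give half of it to each adjacent column. With $\zeta=f_1/\lambda$, the first bracket equals

$$\lambda(n_l+\zeta)\,n_r-\lambda(\zeta n_l+\zeta^2/2).$$

Give the last term to the left column. Expand the exponential of the first term in a power series, and include its integration times in the history of the plane as marks of weight $\lambda\,d\tau$. A mark contributes $n_l+\zeta$ to the left column and $n_r$ to the right column. Then $Z(S,f)={\rm Tr}\,A_1\cdots A_L$, with real Hilbert–Schmidt kernels $A_j$.

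In ${\rm Tr}\,(A_jA_j^*)^{L/2}$ each column is joined to its mirror images. When the marks are summed, $f_1$ disappears, because

$$(n+\zeta)(n'+\zeta)-(\zeta n+\zeta^2/2)-(\zeta n'+\zeta^2/2)=nn'.$$

By (12), $Z(S,f)$ is at most a geometric mean of partition functions in which $f_1=0$ and the holons form complete rows. Apply the same step to each of these with the axes exchanged. Both fields are now zero, and the holon set is either empty or the whole lattice. Equation (6) completes the proof of (16).

## 6 Static Defects

Let $S=\{v,w\}$ and $\Delta=E(S)-E_0$. For $1\le r\le\lfloor R/2\rfloor$, let $C_r$ be the boundary of the square of $(2r-1)^2$ cells centered on the cell containing $v$. These circuits are disjoint, and $C_r$ has $4(2r-1)$ bonds. Every site inside $C_r$ is within distance $2r-1<R$ of $v$, so $w$ is outside. Orient each $C_r$ so that the circulation of $D$ is $+1$ in every configuration. Note that

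$$\sum_{r=1}^{\lfloor R/2\rfloor}\frac1{2r-1}\ge\frac12\ln R. \tag{17}$$

For $V<0$, take $f$ to have size $\lambda/[4(2r-1)]$ along $C_r$, following its orientation, and to vanish elsewhere. The circuit contributes $\lambda/[8(2r-1)]$ to (16). Thus $\Delta\ge(\lambda/16)\ln R$.

For $V=0$, choose $g$ in the same way, with size $1/[16\kappa(2r-1)]$, and average (14) over the two directions. On each side of $C_r$ the terms $\nabla b_i$ telescope. By (15), the four sides together change the circulation by at most $1/2$. Therefore

$$\frac1\beta\ln\frac{Z_0}{Z(S)}\ge2J\sum_r\frac1{2r-1}\Big[\frac1{32\kappa}-\frac1{64\kappa}\Big]\ge\frac J{64\kappa}\ln R.$$

Letting $\beta\to\infty$ proves (A).

In a winding sector, the sum of $D$ over the $L^2/4$ bonds in direction $i$ is $W_iL/2$, and the sum of $\nabla b_i$ is zero. On these bonds put $f=2\lambda W_i/L$ in (16), or $g=W_i/(\kappa L)$ in (14). The latter is allowed because $|W_i|\le L/2$. The resulting bounds on the excess energy are $\lambda W_i^2/2$ and $JW_i^2/\kappa$, respectively. This proves (B).

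## 7 Height Fluctuations

From now on $\lambda\ge5J/3$, $S=\{v,w\}$, and positions of nodes are measured in units of the coarse lattice. For $K\ge2$, the *block* at a node $z$ is $z+\{0,\dots,K-1\}^2$. If the square which it spans contains no holon, let $\bar h_z$ be the mean height in the block, and put

$$q_z=K^{-2}\sum_{p\ \rm in\ block}(h_p-\bar h_z)^2.$$

This section shows that many disjoint blocks are very unlikely all to have $q_z$ near or above $1/4$.

Fix $n$ disjoint blocks of this kind, with variances $q_1,\dots,q_n$. The graph Laplacian of a block has real orthonormal eigenvectors $\phi_k$, with eigenvalues

$$\epsilon_k=4-2\cos k_1-2\cos k_2,\qquad k\in\frac\pi K\{0,\dots,K-1\}^2.$$

For $k\ne0$, the amplitude $h_k=\sum_p\phi_k(p)h_p$ does not depend on the additive constant in $h$, and $K^2q=\sum_{k\ne0}h_k^2$. Below, $k$ runs over the nonzero modes of all $n$ blocks.

The field in (16) can be made to depend on the heights by using a Gaussian partition of unity, as in the IMS localization formula$^{15}$. For $s_k>0$ define the diagonal operators

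$$\Gamma_y=\prod_k(2\pi s_k)^{-1/4}\,e^{-(y_k-h_k)^2/4s_k},\qquad\int\Gamma_y^2\,dy=1.$$

A flip at $x$ changes $h_k$ by $\pm\phi_k(x)$, where $\phi_k$ is set to zero off the nodes of its block. Hence

$$\int\Gamma_yF_x\Gamma_y\,dy=\exp\Big(-\sum_k\frac{\phi_k(x)^2}{8s_k}\Big)F_x .$$

Since $\|F_x\|\le1$, it follows that $\int\Gamma_yH\Gamma_y\,dy\le H+\sum_kJ/(8s_k)$.

Choose numbers $\gamma_k>0$. In (16) take $f=\lambda\sum_k\gamma_ky_k\nabla\phi_k$ on bonds inside the blocks, and $f=0$ elsewhere. Multiply on both sides by $\Gamma_y$ and integrate over $y$:

$$H-E_0+\sum_k\frac J{8s_k}\ \ge\ \lambda\sum_k\epsilon_k\Big[\gamma_kh_k^2-\frac{\gamma_k^2}2(h_k^2+s_k)\Big].$$

The choice $s_k=(2\gamma_k)^{-1}(J/\lambda\epsilon_k)^{1/2}$ gives

$$H-E_0\ \ge\ \lambda\sum_k\gamma_k\epsilon_k\Big[\Big(1-\frac{\gamma_k}2\Big)h_k^2-\frac12\Big(\frac J{\lambda\epsilon_k}\Big)^{1/2}\Big]. \tag{18}$$

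For one block, $K^{-2}\sum_{k\neq0}\epsilon_k^{-1/2}$ is a Riemann sum with an integrable $1/|k|$ singularity. As $K\to\infty$ it converges to

$$I=\frac1{\pi^2}\int_{[0,\pi]^2}\frac{d^2k}{\sqrt{\epsilon_k}}.$$

Expansion in powers of $(\cos k_1+\cos k_2)/2$ gives $2I=\sum_{j\ge0}c_{2j}c_j^2$, where $c_j=4^{-j}\binom{2j}j$. The Wallis bound$^{16}$ $c_j\le[\pi(j+\frac14)]^{-1/2}$ shows that the $j$th term is at most $(2\pi^3)^{-1/2}(j+\frac18)^{-3/2}$. Keeping three terms exactly and using convexity for the rest,

$$2I\le1+\frac3{32}+\frac{315}{8192}+\frac1{\sqrt{2\pi^3}}\int_{21/8}^\infty\frac{dy}{y^{3/2}}<1.29.$$

Thus $4I^2<5/3$, and so $\frac I2(J/\lambda)^{1/2}<\frac14$. This is the only use of the assumption on $\lambda$.

One can therefore fix $a,\eta\in(0,1/8)$ such that, for all large $K$ and for one block,

$$\frac1{2K^2}\sum_{k\ne0}\Big(\frac J{\lambda\epsilon_k}\Big)^{1/2}\le\Big(1-\frac a2\Big)\Big(\frac14-2\eta\Big).$$

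Put $\gamma_k=4a/(K^2\epsilon_k)$. This is at most $a$, because $\epsilon_k\ge4/K^2$. With $\alpha=4a\lambda(1-a/2)$, which does not depend on $K$, (18) implies

$$H-E_0\ge\alpha\Phi,\qquad\Phi=\sum_{i=1}^n\Big[\min(q_i,1)-\frac14+2\eta\Big]. \tag{19}$$

Next, (19) is turned into a probability estimate by Herbst's argument$^{15}$. Let $\partial_x\Phi$ be the change in $\Phi$ under a flip at $x$, taken to be zero if no flip is possible. A flip at a node $p$ of a block changes $q$ by at most $(2|h_p-\bar h|+1)/K^2$, and changes $\sqrt q$ by at most $1/K$. Blocks with $q>4$ therefore contribute nothing to $\partial_x\Phi$. In the others $\sum_p(h_p-\bar h)^2\le4K^2$. In every configuration, then,

$$|\partial_x\Phi|\le5/K,\qquad\sum_x(\partial_x\Phi)^2\le34n/K^2. \tag{20}$$

Let $\psi$ be a real normalized ground state in ${\cal H}_S$, and let $\chi=e^{\theta\Phi}\psi$. Write $C^x$ for the configuration $C$ flipped at $x$. The eigenvalue equation for $\psi$ gives

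$$\langle\chi,(H-E(S))\chi\rangle=J\sum_C\ \sum_{x\ \rm flippable}\chi(C)\chi(C^x)\,\big[\cosh(\theta\,\partial_x\Phi)-1\big].$$

Use $2\chi(C)\chi(C^x)\le\chi(C)^2+\chi(C^x)^2$, and $\cosh y-1\le y^2$ for $|y|\le1$. For $0\le\theta\le K/5$, equations (19) and (20) then give

$$\frac\alpha2\,\frac d{d\theta}\ln\|\chi\|^2=\alpha\,\frac{\langle\chi,\Phi\chi\rangle}{\|\chi\|^2}\le\Delta+\frac{34Jn\theta^2}{K^2}.$$

Fix $\xi\in(0,1/5]$, independent of $K$, with $34J\xi^2\le\alpha\eta/2$. Integrating up to $\theta=\xi K$,

$$\ln\langle\psi,e^{2\xi K\Phi}\psi\rangle\le2\xi K\Delta/\alpha+\xi\eta Kn.$$

Call a node $z$ *bad* if $q_z\ge\frac14-\eta$, and *good* otherwise. If all $n$ blocks sit at bad nodes, then $\Phi\ge\eta n$. Markov's inequality for the distribution $\psi(C)^2$ gives

$${\rm Prob}\,(\text{all $n$ nodes are bad})\le\exp\big(2\xi K\Delta/\alpha-\xi\eta Kn\big). \tag{21}$$

## 8 The String Tension

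Fix $K$ so large that (19) holds, $K\ge1/\eta$, and $\ln(8K)\le\xi\eta K/2$. This choice depends only on $J$ and $V$.

Suppose $R\ge8K$. Let $z_0$ be the lower left node of the cell containing $v$, and put $N=\lfloor R/2\rfloor-K$. The square $z_0+[-N,N+K]^2$ is embedded in the torus and does not contain $w$. Consider the annulus of nodes $K\le|z-z_0|_\infty\le N$. For each such $z$, the square $z+[0,K]^2$ contains no holon.

Every circuit of good nodes in this annulus has zero circulation. To see this, note that $(h-j)(h-j-1)\ge0$ for all integers $h$ and $j$. Averaging over a block, with $j=\lfloor\bar h_z\rfloor$, gives

$$q_z\ge\tfrac14-{\rm dist}\big(\bar h_z,\ \mathbb Z+\tfrac12\big)^2.$$

At a good node, $\bar h_z$ is therefore more than $\sqrt\eta$ away from every half-integer.

Let $z,z'$ be neighboring good nodes, and use one height function on both blocks. The blocks share $K(K-1)$ nodes. By the Schwarz inequality on the $K$ unshared nodes, the mean of either block differs from the mean over the shared part by at most

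$$\frac{\sqrt K\,\sqrt{K^2/4}}{K(K-1)}\le\frac1{\sqrt K}\le\sqrt\eta.$$

Hence $|\bar h_z-\bar h_{z'}|\le2\sqrt\eta$, and the two means have the same nearest integer. Now define

$$\hat h_z=h_z-(\text{the integer nearest to }\bar h_z).$$

This does not depend on the additive integer in $h$, so it is single-valued on the good nodes. Between neighboring good nodes $D=\nabla\hat h$, which proves the assertion.

By (5), a circuit going around the annulus has circulation $\pm1$, so it cannot consist of good nodes. Planar duality$^{17}$ says that if no good nearest-neighbor circuit goes around a square annulus, then a path of bad nodes, with diagonal steps allowed, joins its inner and outer boundaries. Such a path therefore exists in every configuration.

Let $z_1$ be the first node of the path. Given $z_i$, let $z_{i+1}$ be the node following the last visit of the path to $\{z:|z-z_i|_\infty<K\}$. Consecutive chosen nodes are exactly $K$ apart, and any two are at least $K$ apart, so their blocks are disjoint. The construction can stop at $z_i$ only if $N<(i+1)K$. It thus produces at least

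$$n=\lfloor N/K\rfloor=\lfloor R/2K\rfloor-1\ge R/4K$$

nodes. There are at most $(8K)^n$ possible sequences $z_1,\dots,z_n$. Summing (21) over them,

$$1\le(8K)^n\exp\big(2\xi K\Delta/\alpha-\xi\eta Kn\big)\le\exp\big(2\xi K\Delta/\alpha-\xi\eta Kn/2\big).$$

It follows that

$$\Delta\ge\frac{\alpha\eta n}4\ge\frac{\alpha\eta}{16K}\,R.$$

For $R<8K$, statement (A) gives $\Delta\ge c\ln R\ge c(R-1)/8K$. This proves (C), with $\sigma=\min(\alpha\eta/16K,\ c/8K)$.

## 9 Conclusions

Static holons in the square-lattice RKM cannot be separated at finite energy cost for any $V\le0$. At $V=0$ the resonance term alone makes the height field stiff. Reference 6 was thus right that holons are confined, although its free-string spectrum is not that of the model. The proof does not need to know whether the ground state is columnar, plaquette or mixed.

For $V\le-5J/3$ the potential is at least linear. A linear bound for $-5J/3<V\le0$ remains unproved. The argument above needs the height variance to stay below $1/4$, which (18) guarantees only for $|V|>4I^2J$. Simulations find an approximate continuous symmetry near $V=0$, which suggests that the pinning of the height there is very weak$^{9}$. For $V>0$ the marks of Section 5 have negative weight, and the method does not apply.
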